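\documentclass{amsart}
\usepackage{amssymb}

\title{On the Compression of the Ram-Yip Formula for Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\arc}{arc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\content}{content}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{{\mathcal F}}
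\def\T{{\mathcal T}}

\begin{document}

\begin{abstract}
Lenart showed that, for a regular weight of type $A$, the terms of the Ram-Yip alcove walk formula for a Macdonald polynomial can be grouped so that each group sums to one term of a formula of Haglund-Haiman-Loehr type. We give a short proof of this theorem. The factors in both formulas are generating functions for tours around a circle. Once a tour is fixed, the terms to be added are the probabilities of the outcomes of a sequence of coin tosses, so their sum is $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Macdonald polynomials $P_\lambda(X;q,t)$ \cite{mac} are a two-parameter deformation of the Weyl characters. Two kinds of combinatorial formulas for them concern us here. The first kind goes back to Haglund, Haiman, and Loehr \cite{hhl}; it is specific to type $A$, and is a sum over fillings of a Young diagram. The second is due to Ram and Yip \cite{ry} and holds in every type. It is a sum over alcove walks, which come from the work of Gaussent and Littelmann \cite{gl} and of Lenart and Postnikov \cite{lp}, and which Schwer \cite{sch} had used in the case $q=0$.

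Lenart \cite{len} connected the two. For a regular weight $\lambda$ of type $A$, he mapped alcove walks to fillings, and proved that the Ram-Yip terms in each fiber add up to a single product. The heart of his proof is \cite[Proposition 4.1]{len}, an induction whose step splits into six cases, each a calculation with rational functions. From it he derives a formula for two columns, and then the theorem.

Guo and Ram \cite{gr} recast this compression in terms of the intertwiners of the double affine Hecke algebra, in a form that needs no condition on the weight. As they point out, the core of their argument is the same as Lenart's proposition. Closely related formulas for $P_\lambda$ have also been reached by other routes: through multiline queues \cite{cmw}, through nonsymmetric Macdonald polynomials \cite{chmmw}, and through the queue inversion statistic \cite{man}. These routes bypass the sums over alcove walks that are the subject of Lenart's theorem.

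In this paper, we prove that theorem without the induction, its six cases, or any addition of rational functions. We place $1,\ldots,n$ on a circle and observe that a folding of an alcove walk and a cell of a filling contribute values of the same function, which counts clockwise tours from one point to another. Joining the tours of the foldings that belong to one cell gives a single tour with some marked points. The possible markings are the outcomes of tossing coins while retracing the tour, and the compression formula says that their probabilities add up to $1$. The argument is given in Section \ref{pfmain}. We use none of the auxiliary results of \cite{len}, and the Ram-Yip theorem is needed only to identify the total sum with $P_\lambda$.

Several ingredients are borrowed. Reading an alcove walk backwards, one cell at a time, is Lenart's idea. The function just mentioned is the weight of a pairing in the multiline queues of Corteel, Mandelshtam, and Williams \cite{cmw}. At $q=1$, its expansion in laps around a circle, with probabilities $t$ and $1-t$, comes from the queueing model of Martin \cite{mar}; see also \cite[Section 1]{cmw}. The description of the inversion statistic by triples of cells is adapted from \cite{hhl}. What appears to be new is the use of this expansion for the individual foldings, and the resulting proof of Proposition \ref{coins}.

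\section{Preliminaries}\label{prelim}

We recall the two formulas to be compared, in the notation of \cite{len}. Throughout, $n\ge 2$, $[n]:=\{1,\ldots,n\}$, and
\[\lambda=(\lambda_1>\lambda_2>\ldots>\lambda_{n-1}>\lambda_n=0)\]
is a fixed partition, that is, a regular dominant weight of type $A_{n-1}$. Its conjugate is $\lambda'$. We let $\chi(P)$ be $1$ if the statement $P$ holds, and $0$ otherwise.

\subsection{The root system of type $A$}

Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\R^n$, on which $S_n$ acts by $w\varepsilon_i=\varepsilon_{w(i)}$, and let $\omega_p:=\varepsilon_1+\ldots+\varepsilon_p$. For $i<k$, the symbol $(i,k)$ denotes both the root $\varepsilon_i-\varepsilon_k$ and the corresponding transposition. Thus $v\cdot(i,k)$ is obtained from $v=v(1)\ldots v(n)$ by exchanging the entries in positions $i$ and $k$. The length $\ell(v)$ is the number of inversions of $v$. Counting inversions gives
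\begin{equation}\label{length}
\ell(v\cdot(i,k))-\ell(v)=\pm(2N+1)\,,
\end{equation}
where $N$ is the number of entries among $v(i+1),\ldots,v(k-1)$ whose values lie between $v(i)$ and $v(k)$, and the sign is $+$ exactly when $v(i)<v(k)$.

The {\em alcoves} are the connected components of the complement in $\R^n$ of the hyperplanes $y_i-y_k=l$, for $i<k$ and $l\in\Z$. The fundamental alcove $A_\circ$ is given by $0<y_i-y_k<1$ for all $i<k$.

\subsection{Alcove walks}\label{walks}

Among the alcoves whose closure contains $\lambda$, the nearest to $A_\circ$ is $\lambda-A_\circ$. Take a shortest path of adjacent alcoves from $A_\circ$ to $\lambda-A_\circ$, that is, one which crosses no hyperplane twice. Each time it crosses a hyperplane $y_i-y_k=l$, record the root $(i,k)$, and call $l$ the {\em level} of this entry. The resulting sequence $\Gamma$ is a {\em $\lambda$-chain}.

Alcove walks are encoded by {\em folding pairs} $(w,T)$, where $w\in S_n$ and $T$ is a subsequence of $\Gamma$, specified by its set of positions. Let $\F(\Gamma)$ be the set of such pairs. We also write $T$ for the product of its transpositions, from left to right. Multiplying $w$ on the right by these transpositions one at a time leads from $w$ to $wT$. An entry of $T$ is a {\em positive folding} if the length decreases at that step, and a {\em negative folding} otherwise; this splits $T$ into $T^+$ and $T^-$. Let $\widehat{T}$ be the product, in the same order, of the affine reflections in the hyperplanes that belong to the entries of $T$, and let $\mu(T):=\widehat{T}(\lambda)$. Finally, with $l$ denoting the level of the entry $(i,k)$, set
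\begin{equation}\label{wtpair}
\wt(w,T):=t^{\frac12(\ell(w)-\ell(wT)-|T|)}(1-t)^{|T|}\prod_{(i,k)\in T^+}\frac{1}{1-q^{l}t^{k-i}}\prod_{(i,k)\in T^-}\frac{q^{l}t^{k-i}}{1-q^{l}t^{k-i}}\,.
\end{equation}

\begin{theorem}[{Ram and Yip \cite[Theorem 3.4]{ry}}]\label{rythm}
For any $\lambda$-chain $\Gamma$, and $X=(x_1,\ldots,x_n)$, we have
\[P_\lambda(X;q,t)=\sum_{(w,T)\in\F(\Gamma)}\wt(w,T)\,x^{w(\mu(T))}\,.\]
\end{theorem}

\begin{remark}
This is the form of the theorem used in \cite{len}. Ram and Yip count levels from the far end of the path, so their exponent of $q$ is $\lambda_i-\lambda_k-l$. To obtain the form above, apply their theorem to the reversed chain $\rev(\Gamma)$, which belongs to the image of the path under $y\mapsto\lambda-y$. If $w_\circ$ is the longest permutation, the bijection $(w,T)\mapsto(w_\circ wT,\rev(T))$ preserves $\ell(w)-\ell(wT)$ and the signs of the foldings. It acts on the exponent of $x$ by $w_\circ$, which fixes $P_\lambda$.
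\end{remark}

\subsection{Lenart's formula of Haglund-Haiman-Loehr type}\label{fillings}

The diagram of $\lambda$ consists of the cells $u=(i,j)$ with $1\le j\le\lambda_i$. Rows are numbered from the top, and columns from the right. We set
\[\arm(u):=\lambda_i-j\,,\qquad\leg(u):=\lambda_j'-i\,,\qquad n(\lambda):=\sum_i(i-1)\lambda_i=\sum_{u\in\lambda}\leg(u)\,.\]
Call $u$ an {\em inner cell} if its left neighbor $u^+:=(i,j+1)$ lies in $\lambda$. Since $\lambda$ is regular, every cell with positive leg is inner. The {\em reading order} lists column $1$ from top to bottom, then column $2$, and so on.

Two distinct cells {\em attack} each other if they share a column, or if they are $(i,j+1)$ and $(k,j)$ with $i<k$. A filling $\sigma:\lambda\to[n]$ is {\em nonattacking} if attacking cells always have different entries. The set of such fillings is $\T(\lambda,n)$. Let $\content(\sigma):=\sum_{u\in\lambda}\varepsilon_{\sigma(u)}$.

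\begin{definition}
Let $\Des(\sigma)$ and $\Diff(\sigma)$ be the sets of inner cells $u$ with $\sigma(u)>\sigma(u^+)$ and $\sigma(u)\ne\sigma(u^+)$, respectively. Let $\Inv(\sigma)$ be the set of attacking pairs in which the cell read first has the larger entry. Set
\[\maj(\sigma):=\sum_{u\in\Des(\sigma)}\arm(u)\,,\qquad\inv(\sigma):=|\Inv(\sigma)|-\sum_{u\in\Des(\sigma)}\leg(u)\,,\]
and
\begin{equation}\label{wtfill}
\wt(\sigma):=t^{n(\lambda)-\inv(\sigma)}q^{\maj(\sigma)}\prod_{u\in\Diff(\sigma)}\frac{1-t}{1-q^{\arm(u)}t^{\leg(u)+1}}\,.
\end{equation}
\end{definition}

\begin{theorem}[{Lenart \cite[Theorem 2.12]{len}}]\label{lenthm}
We have
\[P_\lambda(X;q,t)=\sum_{\sigma\in\T(\lambda,n)}\wt(\sigma)\,x^{\content(\sigma)}\,.\]
\end{theorem}

This will follow from Theorem \ref{mainthm}.

\section{The compression theorem}

\subsection{Choosing the $\lambda$-chain}\label{chain}

To an inner cell $u=(i,j)$ we attach the {\em block}
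\[R_u:=((i,n),\,(i,n-1),\,\ldots,\,(i,\lambda_j'+1))\,.\]
From now on, $\Gamma$ is the concatenation of the blocks in the reverse of the reading order. We write $\Gamma=\Gamma_{\lambda_1}\ldots\Gamma_2$, where $\Gamma_{j+1}$ consists of the blocks of the inner cells in column $j$. This is the chain of \cite[Section 3.1]{len}; the two kinds of factors there correspond to the two possible values $0$ and $1$ of $\lambda_j'-\lambda_{j+1}'$. For a subsequence $T$ of $\Gamma$, we denote its parts in $\Gamma_j$ and $R_u$ by $T_j$ and $T_u$.

\begin{proposition}\label{ischain}
The sequence $\Gamma$ is a $\lambda$-chain, and every entry of $R_u$ has level $\arm(u)$.
\end{proposition}

\begin{proof}
The entries of $\Gamma$ correspond to the triples $(j,i,k)$ with $\lambda_k<j<\lambda_i$, in decreasing lexicographic order. We realize this order by a perturbed path, in the spirit of \cite{lp}. Fix a small $\delta>0$, let $s$ decrease from $\lambda_1+1$ to $0$, and put
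\[y_i(s):=\max(-i\delta^2,\;\lambda_i+i\delta-s)\,.\]
The point $y(s)$ moves from $A_\circ$ to $\lambda-A_\circ$. For $i<k$, the coordinate $y_i$ starts to move before $y_k$ does, so $y_i-y_k$ increases weakly from $(k-i)\delta^2$ to $\lambda_i-\lambda_k-(k-i)\delta$. The integers it passes are $\lambda_i-j$ for $\lambda_k<j<\lambda_i$, each exactly once, at $s=j+i\delta+k\delta^2$. This gives the required order and levels.
\end{proof}

\subsection{From folding pairs to fillings}

For $(w,T)\in\F(\Gamma)$ and $1\le j\le\lambda_1$, let $\pi_j:=wT_{\lambda_1}\ldots T_{j+1}$. Thus $\pi_{\lambda_1}=w$ and $\pi_1=wT$.

\begin{definition}
The {\em filling map} $f$ sends $(w,T)$ to the filling whose entry in the cell $(i,j)$ is $\pi_j(i)$.
\end{definition}

\begin{proposition}\label{contprop}
We have $w(\mu(T))=\content(f(w,T))$.
\end{proposition}

\begin{proof}
Let $\nu_j:=\sum_{h>j}\omega_{\lambda_h'}$, whose $i$-th coordinate is $\max(\lambda_i-j,0)$. An entry $(i,k)$ of $\Gamma_{j+1}$ has level $\lambda_i-j$ and satisfies $\lambda_k<j<\lambda_i$, so its hyperplane contains $\nu_j$. Hence, for all $y$,
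\[\widehat{T}_{j+1}(\nu_j+y)=\nu_j+T_{j+1}y=\nu_{j+1}+(\omega_{\lambda_{j+1}'}+T_{j+1}y)\,.\]
Apply this for $j=1,\ldots,\lambda_1-1$, starting from $\lambda=\nu_1+\omega_{\lambda_1'}$, and then apply $w$. We obtain $w(\mu(T))=\sum_j\pi_j(\omega_{\lambda_j'})$, and the $j$-th summand is the content of column $j$.
\end{proof}

\subsection{Summing over the fibers}

We can now state the main result, which is \cite[Theorem 3.7]{len}.

\begin{theorem}\label{mainthm}
The image of $f$ is $\T(\lambda,n)$. For every $\sigma\in\T(\lambda,n)$, all pairs $(w,T)\in f^{-1}(\sigma)$ satisfy $x^{w(\mu(T))}=x^{\content(\sigma)}$, and
\begin{equation}\label{compress}
\sum_{(w,T)\in f^{-1}(\sigma)}\wt(w,T)=\wt(\sigma)\,.
\end{equation}
\end{theorem}

Grouping the terms in Theorem \ref{rythm} by the fibers of $f$ then gives Theorem \ref{lenthm}.

\begin{example}\label{ex1}
Let $n=4$ and $\lambda=(4,2,1,0)$, so that
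\[\Gamma=((1,4),(1,3),(1,2)\mid(1,4),(1,3)\mid(2,4),(1,4))\,.\]
Consider the filling
\[\sigma=\begin{matrix}4&1&1&1\\&&3&3\\&&&2\end{matrix}\;,\qquad\wt(\sigma)=\frac{1-t}{1-qt}\,.\]
Its fiber consists of the following four pairs, all with $wT=1324$ and $T=T_4$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|}\hline
w&T&\wt(w,T)\\ \hline
4321&(1,4)&t^2(1-t)/(1-qt^3)\\
4123&(1,4),(1,2)&(1-t)^2/((1-qt)(1-qt^3))\\
4312&(1,4),(1,3)&t(1-t)^2/((1-qt^2)(1-qt^3))\\
4132&(1,4),(1,3),(1,2)&qt^2(1-t)^3/((1-qt)(1-qt^2)(1-qt^3))\\ \hline
\end{array}\]
\end{example}

\section{The proof of Theorem \ref{mainthm}}\label{pfmain}

Place $1,\ldots,n$ clockwise on a circle. For $a\ne b$, let $\arc(a,b)$ be the set of points passed in going clockwise from $a$ to $b$, with both endpoints excluded. For $S\subseteq[n]$, define
\begin{equation}\label{defk}
K_S(a,b;z):=\frac{(1-t)\,z^{\chi(a>b)}\,t^{|S\cap\arc(a,b)|}}{1-zt^{|S|}}\,.
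\end{equation}
We also set $\arc(a,a):=\emptyset$ and $K_S(a,a;z):=1$.

We first express both kinds of weights in terms of $K$. To do so, we read a folding pair {\em backwards}: we start from $\pi_1=wT$ and multiply on the right by the entries of $T$ from last to first, ending at $w$.

\begin{proposition}\label{factors}
{\rm (1)} The weight $\wt(w,T)$ is the product, over the steps $v\to v\cdot(i,k)$ of the backward reading, of
\[K_{\{v(i),\ldots,v(k-1)\}}(v(i),v(k);q^{\arm(u)})\,,\]
where $R_u$ is the block containing the step.

{\rm (2)} For $\sigma\in\T(\lambda,n)$, let $S(u)$ be the set of entries in the cell $u$ and in the cells below it in its column. Then
\[\wt(\sigma)=\prod_{u\ \mathrm{inner}}K_{S(u)}(\sigma(u),\sigma(u^+);q^{\arm(u)})\,.\]
\end{proposition}

\begin{proof}
(1) Write $z=q^{\arm(u)}$, and distribute the leading power of $t$ in (\ref{wtpair}) by giving each step the exponent $\frac12(\ell(v\cdot(i,k))-\ell(v)-1)$. Apart from the factor $(1-t)/(1-zt^{k-i})$, a step then contributes as follows, by (\ref{length}). If $v(i)<v(k)$, the folding is positive and contributes $t^N$. Otherwise it is negative and contributes $t^{-1-N}\cdot zt^{k-i}=zt^{k-i-1-N}$. Either way, the exponent of $t$ is the number of entries among $v(i+1),\ldots,v(k-1)$ that lie in $\arc(v(i),v(k))$.

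(2) Since $|S(u)|=\leg(u)+1$, only the power of $t$ in (\ref{wtfill}) needs checking. For $c\notin\{a,b\}$, we have
\[\chi(c\in\arc(a,b))=1-\chi(a>c)-\chi(c>b)+\chi(a>b)\,.\]
Sum this over all inner cells $u$ and all entries $c$ below $u$, with $a=\sigma(u)$ and $b=\sigma(u^+)$. Every cell with positive leg is inner, so each attacking pair is tested exactly once by the two middle terms. The right-hand side therefore sums to $n(\lambda)-|\Inv(\sigma)|+\sum_{u\in\Des(\sigma)}\leg(u)=n(\lambda)-\inv(\sigma)$.
\end{proof}

The compression itself is the following identity. It takes the place of \cite[Proposition 4.1]{len}.

\begin{proposition}\label{coins}
Let $c_0\in S\subseteq[n]$, and let $c_1,\ldots,c_m$ be distinct elements of $[n]\setminus S$, with $m\ge1$. Set $S_k:=S\cup\{c_1,\ldots,c_{k-1}\}$. Then
\begin{equation}\label{key}
\sum_{r\ge1}\;\sum_{0=k_0<k_1<\ldots<k_r=m}\;\prod_{h=1}^rK_{S_{k_h}}(c_{k_{h-1}},c_{k_h};z)=K_S(c_0,c_m;z)\,.
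\end{equation}
\end{proposition}

\begin{proof}
A {\em tour} $\gamma$ from $a$ to $b\ne a$ moves clockwise, one point at a time, and may make any number of full laps before it stops at $b$. Its {\em visits} are the moments at which it is at a point, other than the first and the last. Let $e(\gamma)$ count its steps from $n$ to $1$, and let $N_B(\gamma)$ count its visits to points of a set $B\subseteq[n]$. Each extra lap adds $1$ to $e(\gamma)$ and $|B|$ to $N_B(\gamma)$. So expanding (\ref{defk}) as a power series in $z$ gives
\begin{equation}\label{tours}
K_B(a,b;z)=\sum_{\gamma:\,a\to b}(1-t)\,z^{e(\gamma)}\,t^{N_B(\gamma)}\,.
\end{equation}

Expand each factor on the left of (\ref{key}) in this way, join the $r$ tours, and mark the $r-1$ junctions. We get a sum over tours $\gamma$ from $c_0$ to $c_m$ with some visits marked. To describe the markings that occur, call a visit {\em eligible} if it is to one of $c_1,\ldots,c_{k-1}$, where $c_k$ is the location of the first mark after it, or $k=m$ if there is no later mark. The condition $0<k_1<\ldots<k_r=m$ says exactly that every marked visit is eligible. The visits counted in the $h$-th piece are its visits to $S$ and its eligible visits, and no junction lies in $S$. Hence the term of a marked tour is
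\[(1-t)\,z^{e(\gamma)}\,t^{N_S(\gamma)}\cdot\Bigl[(1-t)^{\#\{\text{marked visits}\}}\;t^{\#\{\text{unmarked eligible visits}\}}\Bigr]\,.\]

Now fix $\gamma$, and retrace it from its end to its start. Whether a visit is eligible depends only on the later marks, so it is known when we reach that visit. At each eligible visit toss a coin, marking the visit with probability $1-t$ and leaving it unmarked with probability $t$. Each allowed marking arises from exactly one sequence of tosses, and its probability is the expression in brackets. So the brackets add up to $1$ for $0\le t\le1$, and thus as polynomials in $t$. What remains is the sum (\ref{tours}) for $K_S(c_0,c_m;z)$.
\end{proof}

\begin{example}
The fiber in Example \ref{ex1} corresponds to $S=\{1\}$, $z=q$, and $(c_0,c_1,c_2,c_3)=(1,3,2,4)$. The tour $12341234$ has six markings, shown here with their probabilities.
\[\renewcommand{\arraystretch}{1.2}
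\begin{array}{ll@{\qquad\qquad}ll}
123412\underline{3}4&1-t&12\underline{3}41234&t^2(1-t)\\
12\underline{3}41\underline{2}34&t(1-t)^2&1\underline{2}341234&t^3(1-t)\\
12341\underline{2}34&t^2(1-t)&12341234&t^4
\end{array}\]
After multiplication by $(1-t)qt$, these make up the terms of degree $1$ in $q$ of the four weights in that example.
\end{example}

\begin{proof}[Proof of Theorem {\rm\ref{mainthm}}]
The statement about monomials is Proposition \ref{contprop}. Read backwards, a folding pair is an arbitrary permutation $\pi_1$, followed by an arbitrary choice of $T_u$ for each inner cell $u$, in reading order. The blocks of column $j$ lead from $\pi_j$ to $\pi_{j+1}$. For $u=(i,j)$ and $p:=\lambda_j'$, the block $R_u$ affects only position $i$ among the first $p$ positions. So if $\tau=f(w,T)$, the permutation reached just after $T_u$ begins with
\[\tau(1,j+1),\ldots,\tau(i,j+1),\,\tau(i+1,j),\ldots,\tau(p,j)\,.\]
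These entries are distinct, as are the entries in each column, so $\tau$ is nonattacking.

Now fix $\sigma\in\T(\lambda,n)$. We have $f(w,T)=\sigma$ if and only if $\pi_1$ begins with the first column of $\sigma$, and each $T_u$ leaves $\sigma(u^+)$ in position $i$. The first condition determines $\pi_1$, because $\lambda_1'=n-1$. Suppose that the choices before $T_u$ meet these conditions and have led to the permutation $v$. Then $v$ begins with
\begin{equation}\label{prefix}
\sigma(1,j+1),\ldots,\sigma(i-1,j+1),\,\sigma(i,j),\ldots,\sigma(p,j)\,.
\end{equation}
Put $c_0:=v(i)=\sigma(u)$, and $c_k:=v(p+k)$ for $1\le k\le n-p$. Read backwards, $T_u$ has the form $(i,p+k_1),\ldots,(i,p+k_r)$ with $0=k_0<k_1<\ldots<k_r$. Its $h$-th step replaces $c_{k_{h-1}}$ by $c_{k_h}$ in position $i$. Before that step, the entries in positions $i,\ldots,p+k_h-1$ have only been permuted among themselves, so they form the set $S(u)\cup\{c_1,\ldots,c_{k_h-1}\}$. By Proposition \ref{factors}(1), the contribution of $T_u$ is thus the product in (\ref{key}), with $S=S(u)$ and $z=q^{\arm(u)}$.

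If $\sigma(u^+)=\sigma(u)$, the only valid choice is $T_u=\emptyset$, which contributes $1$. Otherwise $\sigma(u^+)$ does not occur in (\ref{prefix}), since $\sigma$ is nonattacking. Then $\sigma(u^+)=c_m$ for some $m\ge1$, the valid choices are those with $k_r=m$, and Proposition \ref{coins} applies. So a valid choice always exists, which shows that $f^{-1}(\sigma)\ne\emptyset$, and the valid choices contribute a total of
\[K_{S(u)}(\sigma(u),\sigma(u^+);q^{\arm(u)})\,.\]
This total does not depend on the earlier choices. Summing over the $T_u$ from the last inner cell to the first, we find that the left-hand side of (\ref{compress}) is the product of these totals, which is $\wt(\sigma)$ by Proposition \ref{factors}(2).
\end{proof}

\end{document}
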